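\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Hypothesis}[theorem]{Hypotheses}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bU}{\mathbf U}
\newcommand{\At}{\mathbb A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
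\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[SMP for path-dependent equations with delayed controls]{Stochastic maximum principle for path-dependent equations with delayed controls: the non-convex case and its range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Peng's maximum principle for equations and costs that are twice Fr\'echet differentiable functionals of the whole past trajectory, with control dependent noise, a non-convex control set, and a delay in the control described by an arbitrary finite measure $\nu$. The principle is obtained in integral form, which is stronger than the pointwise form already for a single delay. It holds for every $\nu$ once the Hamiltonian is linearized along the continuous part of $\nu$, and we determine exactly which other partial linearizations are valid. In particular, linearization can be avoided altogether if and only if $\nu$ is a Dirichlet measure.
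\end{abstract}

\maketitle

\section{Introduction}

We look for necessary conditions of optimality for the controlled equation in $\R^d$
\begin{equation}\label{state}
dx(t)=b(t,x,u_t)\,dt+\sigma(t,x,u_t)\,dW(t),\quad t\in[0,T],\qquad x(0)=x_0 .
\end{equation}
At time $t$ the coefficients may depend on the whole trajectory $(x(s))_{s\le t}$ and on the history of the control, $u_t(\theta)=u(t-\theta)$, $\theta\in\Theta:=[0,T)$. Controls take values in a separable metric space $U$, and the cost to be minimized is
\begin{equation}\label{cost}
J(u)=\E\int_0^T\ell(t,x,u_t)\,dt+\E\,h(x).
\end{equation}
No special form is imposed on the dependence on $x$: the functionals $b,\sigma,\ell,h$, which may be random, are twice Fr\'echet differentiable on $C([0,T];\R^d)$. The delays that act on the control are weighted by a finite measure $\nu$ on $\Theta$. A typical coefficient is
\begin{equation}\label{typical}
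F\Big(t,x,u(t-\theta_1),\dots,u(t-\theta_k),\int_\Theta g(t,\theta,u(t-\theta))\,\nu(d\theta)\Big),
\end{equation}
where $\theta_1,\dots,\theta_k$ are atoms of $\nu$.

For convex $U$ a first order expansion is enough, and very general delays have been treated. See \cite{HuPeng} for functional equations, \cite{ChenWu} for a pointwise delay, \cite{GM21} for general measures, and \cite{LSW,Cheng,LW} for infinite dimensional systems. The adjoint equation is then usually an anticipated backward stochastic differential equation (BSDE), a notion due to Peng and Yang \cite{PengYang}.

For non-convex $U$ and control dependent noise one needs the second order adjoint process of Peng \cite{Peng}, and the results we know of require delays of a special form. In \cite{MS} the solution of an auxiliary adjoint equation is assumed to vanish. Meng, Shi, Wang and Zhang \cite{MSWZ} remove this assumption. They allow one pointwise delay in the state and in the control, together with an exponential moving average of the state. Guatteri and Masiero \cite{GM23} let each coefficient depend on the past through an integral $\int x(t-\theta)\mu(d\theta)$, with $\mu$ a finite measure. In their theorems the control is not delayed and, unless the measures have square integrable densities, the final cost depends only on $x(T)$. Later papers deal with an advertising model with a pointwise delay in the control \cite{GM24}, with mean-field equations \cite{GMW}, and with recursive costs under the delays of \cite{MSWZ}, see \cite{Li}.

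Our first result is an expansion of the cost (Theorem \ref{th:exp}). We construct adjoint processes $(p,q)$ and $P$ for \eqref{state}--\eqref{cost}. They define the increment $\cH(t,w)$ of Peng's generalized Hamiltonian when the history $u_t$ is replaced by $w$. If $v$ differs from $u$ on a set of times of measure at most $\e$, then
\[
J(v)-J(u)=\E\int_0^T\cH(t,v_t)\,dt+o(\e),
\]
uniformly in $v$ and in the set. When the control is not delayed, this yields Peng's principle for general path dependence. It removes from \cite{GM23} both the special form of the coefficients and the restriction on the final cost.

When the control is delayed, the statement one would like to have is
\begin{equation}\label{global}
\E\int_0^T\cH(t,v_t)\,dt\ge0\qquad\text{for every admissible control }v.
\end{equation}
For deterministic systems with finitely many delays this is the integral Weierstrass condition, see \cite{BV}; related deterministic results are in \cite{WZ,KT}. Even with one delay it is strictly stronger than a pointwise condition of the kind proved in \cite{MSWZ} (Example \ref{ex:strict}). We show that \eqref{global} is a necessary condition for all problems with delay measure $\nu$ if and only if $\nu$ is a \emph{Dirichlet measure}, that is,
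\begin{equation}\label{dirichlet}
\liminf_{\xi\to+\infty}\int_\Theta|e^{2\pi i\xi\theta}-1|^2\,\nu(d\theta)=0 .
\end{equation}
This class contains all purely atomic measures and some singular continuous ones, but no measure with a nonzero absolutely continuous part.

More generally, one may keep the exact dependence of $\cH$ on the delays in a set $\Gamma\subset\Theta$ and linearize in the others. The resulting condition is necessary for all problems if and only if $1_\Gamma$ is a weak limit in $L^2(\nu)$ of the functions $e^{2\pi i\xi\theta}$ along a sequence $\xi\to+\infty$ (Theorems \ref{th:mp} and \ref{th:sharp}). The set of atoms always has this property, so we obtain a maximum principle for every $\nu$. Finitely many constraints in expectation can be added (Theorem \ref{th:constr}). We do not treat mean-field terms, recursive costs, or nonsmooth functionals such as the running maximum.

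Following \cite{FHT,DuMeng,GM23}, we describe $P$ as the conditional expectation of a quadratic form along the linearized flow. Two difficulties then arise. A second derivative on $C([0,T];\R^d)$ need not be a measure on $[0,T]^2$, and $P$ need not be a semimartingale (Example \ref{ex:rough}). We use Grothendieck's inequality to dominate the quadratic form by one random measure, and we discretize time according to that measure. This gives the second order duality for arbitrary spike sets. We can therefore take as spike sets the excursion sets of a Gaussian process whose frequencies are adapted to $\nu$.

Section \ref{sec:ass} contains the assumptions, and Section \ref{sec:adj} the adjoint equations and the expansion of the cost. The maximum principle is proved in Section \ref{sec:mp} and its converse in Section \ref{sec:sharp}. The appendices contain two examples and the proofs of three lemmas.

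\section{Assumptions and preliminaries}\label{sec:ass}

We work on a complete probability space $(\Omega,\F,\mP)$ with a filtration $(\F_t)$ satisfying the usual conditions and an $m$-dimensional $(\F_t)$-Brownian motion $W$. The filtration need not be generated by $W$. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and $|E|$ for the Lebesgue measure of $E\subset\R$. We use the following spaces:
\begin{itemize}
\item $\bC$ and $\bD$, the continuous and the c\`adl\`ag paths $[0,T]\to\R^d$, with the supremum norm $|\cdot|_\infty$;
\item $\cS^r$, the adapted processes $f$ with paths in $\bD$ and $\|f\|_{\cS^r}:=\|\,|f|_\infty\|_r<\infty$;
\item $L^2_\F$, the progressive vector or matrix valued processes in $L^2(dt\otimes\mP)$.
\end{itemize}
The letter $c$ denotes a constant. The letter $Z$ denotes a nonnegative random variable whose moments of every order are bounded independently of the controls being compared. Both may change from line to line.

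\subsection{Formulation of the problem}
Let $\nu$ be a Borel probability measure on $\Theta$ with $\nu(\{0\})>0$. Requiring this is no restriction, since we can add an atom at $0$ and normalize. Let $\bU$ be the set of Borel maps $w:\Theta\to U$, and put
\[
\rho(w,w')=\nu\{\theta: w(\theta)\ne w'(\theta)\}.
\]
The set $\cU_{ad}$ of admissible controls consists of all progressive $U$-valued processes. For negative times all controls are set equal to one fixed point of $U$, so that $v_t\in\bU$ for $v\in\cU_{ad}$.

\begin{Hypothesis}\label{H}
The maps $b,\sigma,\ell$ are defined on $[0,T]\times\Omega\times\bC\times\bU$, with values in $\R^d$, $\R^{d\times m}$, $\R$, and $h:\Omega\times\bC\to\R$. There are a constant $K$ and a random variable $\zeta$ with finite moments of every order such that the following holds.
\begin{itemize}
\item[(i)] For $x\in\bC$, $h(x)$ is $\F_T$-measurable. For $\psi=b,\sigma,\ell$ we have $\psi(t,x,w)=\psi(t,x(\cdot\wedge t),w)$. Moreover $\psi(t,x,w_t)$ is progressive whenever, for each $s$, the map $(t,\omega,\theta)\mapsto w_t(\omega,\theta)$ is $\mathcal B([0,s])\otimes\F_s\otimes\mathcal B(\Theta)$-measurable on $\{t\le s\}$.
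\item[(ii)] Each $\psi=b,\sigma,\ell,h$ is twice continuously Fr\'echet differentiable in $x$, and
\[
\|b_x\|+\|\sigma_x\|\le K,\qquad |\psi|+\|\psi_x\|+\|\psi_{xx}\|\le\zeta(1+|x|_\infty)^K .
\]
\item[(iii)] For $\psi=b,\sigma,\ell$,
\[
|\psi(t,x,w)-\psi(t,x,w')|+\|\psi_x(t,x,w)-\psi_x(t,x,w')\|\le\zeta(1+|x|_\infty)^K\rho(w,w').
\]
\end{itemize}
\end{Hypothesis}

These hypotheses are in force throughout. By the standard theory of Lipschitz functional equations (see e.g. \cite{Moh}), for each $v\in\cU_{ad}$ equation \eqref{state} has a unique solution $x^v$, and $\sup_v\|x^v\|_{\cS^r}<\infty$ for every $r$.

\begin{remark}
Prescribed initial segments of the state and of the control can be absorbed in the coefficients. An integral $\int x(t-\theta)\mu(d\theta)$ is then a continuous affine function of $x\in\bC$. If only finitely many delays act on the control, take $\nu$ uniform on them and on $0$; then (iii) follows from (ii). Thus Hypotheses \ref{H} cover the twice continuously differentiable models of \cite{GM23} and \cite{MSWZ}. They also allow state delays that depend on $t$, on $\omega$ or on the present value of the control.
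\end{remark}

\subsection{The linearized equation}
Fix $u\in\cU_{ad}$, not necessarily optimal, and let $x=x^u$. We abbreviate $\psi(t)=\psi(t,x,u_t)$, and likewise $\psi_x(t)$, $\psi_{xx}(t)$, $h_x$, $h_{xx}$. By the Riesz theorem $\psi_x(t)$ is a vector measure carried by $[0,t]$, so it also acts on $\bD$. For $\alpha,\beta\in L^2_\F$ put
\[
X[\alpha,\beta](t)=\int_0^t\alpha(s)\,ds+\int_0^t\beta(s)\,dW(s).
\]
Let $1<r<\infty$ and $f\in\cS^r$. By the Burkholder--Davis--Gundy (BDG) inequality and a contraction argument on short intervals, the equation
\[
y=f+X[b_x(\cdot)y,\sigma_x(\cdot)y]
\]
has a unique solution $y=:Rf$ in $\cS^r$, and $R$ is a bounded linear operator on $\cS^r$. For $s\in[0,T]$ and $e\in\R^d$ let $Y^{s,e}=R(e1_{[s,T]})$; this process vanishes on $[0,s)$. Uniqueness gives
\begin{equation}\label{resolvent}
Rf=f+RX[b_xf,\sigma_xf],\qquad R(\gamma e1_{[s,T]})=\gamma Y^{s,e},
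\end{equation}
for every real $\F_s$-measurable $\gamma$ with finite moments of some order greater than one.

\section{Adjoint equations and expansion of the cost}\label{sec:adj}

\subsection{Variation of the state}
For $0<\e\le1$ let $\cU_\e$ be the set of $v\in\cU_{ad}$ that coincide with $u$ outside some deterministic Borel set $E\subset[0,T]$ with $|E|\le\e$. For such $v$ put $\kappa(t)=\nu\{\theta:t-\theta\in E\}$. Then $\rho(v_t,u_t)\le\kappa(t)$ and
\begin{equation}\label{kappa}
0\le\kappa\le1,\qquad\int_0^T\kappa(t)\,dt\le\e .
\end{equation}
For $\phi\in L^2(0,T)$ and every $n$ we have $\int|\phi|\kappa\le n\e+\sqrt\e\,\|\phi1_{\{|\phi|>n\}}\|_{L^2}$. Hence
\begin{equation}\label{small}
\int_0^T|\phi(t)|\kappa(t)\,dt=o(\sqrt\e),\quad\text{uniformly over all $\kappa$ satisfying \eqref{kappa}.}
\end{equation}

Let $y=x^v-x$ and $\delta\psi(t)=\psi(t,x,v_t)-\psi(t)$. For $\psi=b,\sigma,\ell$, Taylor's formula gives
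\begin{equation}\label{taylor}
\psi(t,x^v,v_t)-\psi(t)=\psi_x(t)y+\delta\psi(t)+\tfrac12\psi_{xx}(t)(y,y)+r^1_\psi(t)+r^2_\psi(t),
\end{equation}
where
\begin{align*}
r^1_\psi(t)&=\int_0^1\big[\psi_x(t,x+sy,v_t)-\psi_x(t,x+sy,u_t)\big]y\,ds,\\
r^2_\psi(t)&=\int_0^1(1-s)\big[\psi_{xx}(t,x+sy,u_t)-\psi_{xx}(t)\big](y,y)\,ds .
\end{align*}
The same formula holds for $h$, with $\delta h=r^1_h=0$. By Hypotheses \ref{H},
\begin{equation}\label{rem}
|\delta\psi(t)|\le Z\kappa(t),\qquad|r^1_\psi(t)|\le Z\kappa(t)|y|_\infty,\qquad|r^2_\psi(t)|\le Z|y|_\infty^2 .
\end{equation}

\begin{lemma}\label{lem:var}
Let $r\ge2$ and $v\in\cU_\e$. With constants independent of $u$ and $v$,
\[
\|y\|_{\cS^r}\le c\sqrt\e,\qquad|J(v)-J(u)|\le c\sqrt\e,\qquad\|y-RX[0,\delta\sigma]\|_{\cS^r}\le c\,\e .
\]
Moreover, for $\psi=b,\sigma,\ell,h$, the norm of $r^2_\psi$ in $L^2(dt\otimes\mP)$ is $o(\e)$, uniformly in $v\in\cU_\e$.
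\end{lemma}

\begin{proof}
For $\psi=b,\sigma$ the left side of \eqref{taylor} is bounded by $K\sup_{s\le t}|y(s)|+Z\kappa(t)$. The first estimate follows from the BDG and Gronwall inequalities, and the second from the first. By \eqref{taylor}, $y=RX[\alpha,\beta]$ with
\begin{equation}\label{ab}
\alpha=\delta b+\tfrac12b_{xx}(y,y)+r^1_b+r^2_b,\qquad
\beta=\delta\sigma+\tfrac12\sigma_{xx}(y,y)+r^1_\sigma+r^2_\sigma .
\end{equation}
By \eqref{rem}, both $\int_0^T|\alpha|\,dt$ and $(\int_0^T|\beta-\delta\sigma|^2dt)^{1/2}$ are at most $Z(\e+|y|^2_\infty)$. This gives the third estimate.

For the last assertion take any sequence $v^k\in\cU_{\e_k}$ with $\e_k\to0$. Along it $|y|_\infty\to0$ in probability. By continuity of $\psi_{xx}$, the ratio $|r^2_\psi|/|y|_\infty^2$ (with $0/0=0$) tends to $0$ in $dt\otimes\mP$-measure. It is bounded in every $L^r$, so it tends to $0$ in $L^4$. H\"older's inequality and the first estimate conclude the proof.
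\end{proof}

\subsection{First order adjoint equation and duality}
A \emph{random measure} is a map $\fn:\Omega\to\bC^*$ such that $\fn(f)$ is $\F_T$-measurable for each $f\in\bC$. Suppose that its total variation $\|\fn\|$ is in $L^2(\Omega)$. Its dual optional projection $V^\fn$ is the adapted c\`adl\`ag process with $V^\fn(0-)=0$ and square integrable total variation such that
\[
\E\,\fn(f)=\E\int_{[0,T]}\la f(t),dV^\fn(t)\ra,\qquad f\in\cS^2;
\]
see \cite[Chapter VI]{DM}. Given a random measure $\fm$, we consider the anticipated BSDE
\begin{equation}\label{adj}
\left\{\begin{aligned}
p(t)&=V^\fn(T)-V^\fn(t-)-\int_t^Tq(s)\,dW(s)-\big(N(T)-N(t)\big),\quad t\in[0,T],\\
\fn&=\fm+\int_0^T\big[b_x(s)^*p(s)+\sigma_x(s)^*q(s)\big]\,ds .
\end{aligned}\right.
\end{equation}
The unknowns are $p,q\in L^2_\F$ and a square integrable martingale $N$, null at $0$ and orthogonal to $W$. For the Brownian filtration $N=0$. We solve \eqref{adj} by Riesz representation, as is done without delay in \cite{Peng,LuZhang}.

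\begin{proposition}\label{prop:adj}
Let $\|\fm\|$ have finite moments of every order. Then \eqref{adj} has a unique solution, and $\int_0^T(|p|^2+|q|^2)\,dt$ has finite moments of every order. Moreover
\begin{align}
\E\,\fm(RX[\alpha,\beta])&=\E\int_0^T\big(\la p,\alpha\ra+\la q,\beta\ra\big)\,dt,&&\alpha,\beta\in L^2_\F,\label{dual1}\\
\la p(s),e\ra&=\E^{\F_s}\fm(Y^{s,e}),&&s\in[0,T],\ e\in\R^d.\label{repr}
\end{align}
\end{proposition}

\begin{proof}
For a given $\fn$, the first line of \eqref{adj} has exactly one solution $(\tilde p,\tilde q,N)$. Namely $\tilde p(t)=\E^{\F_t}V^\fn(T)-V^\fn(t-)=\E^{\F_t}\fn([t,T])$, and $\tilde q,N$ come from the Kunita--Watanabe decomposition of the martingale $\E^{\F_t}V^\fn(T)$. For a square integrable martingale $M$ we have $\E\int\la M,dV^\fn\ra=\E\la M(T),V^\fn(T)\ra$. Together with Fubini's theorem this gives
\[
\E\,\fn(X[\alpha',\beta'])=\E\int_0^T\big(\la\tilde p,\alpha'\ra+\la\tilde q,\beta'\ra\big)\,dt,\qquad\alpha',\beta'\in L^2_\F .
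\]
Hence a pair $(p,q)$ in $L^2_\F$ determines a solution of \eqref{adj} if and only if, for all $y=X[\alpha',\beta']$,
\[
\E\,\fm(y)=\E\int_0^T\big(\la p,\alpha'-b_xy\ra+\la q,\beta'-\sigma_xy\ra\big)\,dt .
\]
The map $(\alpha',\beta')\mapsto(\alpha,\beta)=(\alpha'-b_xy,\beta'-\sigma_xy)$ is a bijection, and $y=RX[\alpha,\beta]$. So the last condition is \eqref{dual1}. The left side of \eqref{dual1} is a bounded linear functional of $(\alpha,\beta)$, which gives existence and uniqueness.

Let $r>2$, $r'=r/(r-1)$ and $S(t)=\int_0^t(|p|^2+|q|^2)\,ds$. Apply \eqref{dual1} with $(\alpha,\beta)=(p,q)S^{(r-2)/2}1_{\{S<n\}}$, and use the boundedness of $R$ on $\cS^{r'}$. We get
\[
\E(S(T)\wedge n)^{r/2}\le c\,\big(\E(S(T)\wedge n)^{r/2}\big)^{1/r'}
\]
with $c$ independent of $n$. This proves the moment bounds.

Finally, \eqref{resolvent} and \eqref{dual1} give $\E\,\fm(Rf)=\E\,\fn(f)$ for all $f\in\cS^2$. Taking $f=1_Be1_{[s,T]}$ with $B\in\F_s$ gives \eqref{repr}.
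\end{proof}

From now on $(p,q)$ is the solution corresponding to $\fm=h_x+\int_0^T\ell_x(t)\,dt$, and
\[
H(t,x,w)=\ell(t,x,w)+\la p(t),b(t,x,w)\ra+\la q(t),\sigma(t,x,w)\ra .
\]
With this choice of signs the maximum principle takes the form of a minimum condition.

\subsection{Second order adjoint and duality}
Consider the random symmetric bilinear form on $\bC$
\[
\cQ(f,g)=h_{xx}(f,g)+\int_0^TH_{xx}(t)(f,g)\,dt .
\]
By Proposition \ref{prop:adj}, $\|\cQ\|\le Z$.

\begin{lemma}\label{lem:GT}
There is a positive measure $\lambda$ on $[0,T]$, depending measurably on $\omega$ and with $\lambda([0,T])\le c$, such that the following holds almost surely, with $|f|_\lambda^2=\int|f|^2d\lambda$. The form $\cQ$ extends to $\bD$, and for all $f,g\in\bD$
\begin{equation}\label{GT}
|\cQ(f,g)|\le Z|f|_\lambda|g|_\lambda,\qquad\int_0^T\big(|b_x(t)f|^2+|\sigma_x(t)f|^2\big)\,dt\le c|f|_\lambda^2 .
\end{equation}
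The extension is the only one that is continuous along bounded pointwise convergent sequences. In particular it does not depend on $\lambda$.
\end{lemma}

The proof is in Appendix \ref{app:proofs}. Put $[f]=\|\,|f|_\lambda\|_8$ for $f\in\cS^8$. By \eqref{resolvent}, the BDG inequality and the second bound in \eqref{GT},
\[
[Rf]\le[f]+c\,\|X[b_xf,\sigma_xf]\|_{\cS^8}\le c\,[f].
\]
The first bound in \eqref{GT} then gives
\begin{equation}\label{key}
\|\cQ(Rf,Rg)\|_2\le c\,[f]\,[g],\qquad f,g\in\cS^8 .
\end{equation}

Let $e_1,\dots,e_d$ be the canonical basis of $\R^d$. We define random $d\times d$ matrices by
\begin{equation}\label{P}
G_{kl}(s,t)=\cQ(Y^{s,e_k},Y^{t,e_l}),\qquad P(t)=\E^{\F_t}G(t,t).
\end{equation}
By \eqref{key}, the map $t\mapsto G(t,t)$ is bounded and left continuous in $L^2(\Omega)$, so it has a jointly measurable version. Taking its optional projection, we may assume that $P$ is progressive, with $\sup_t\|P(t)\|_2<\infty$.

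The process $P$ is the diagonal of a family of backward equations. Let $(p^{s,e},q^{s,e})$ be the unique solution of \eqref{adj} with $\fm=\cQ(Y^{s,e},\cdot)$. Then \eqref{repr} gives
\[
P(s)e=p^{s,e}(s).
\]
These are our second order adjoint equations. In general there is no BSDE for $P$ itself, see Example \ref{ex:rough}.

\begin{proposition}\label{prop:dual2}
Let $\kappa$ satisfy \eqref{kappa}, let $\eta$ be progressive with $\|\eta(t)\|_{16}\le\kappa(t)$, and let $M=X[0,\eta]$. Then, uniformly in $\kappa$ and $\eta$,
\[
\E\,\cQ(RM,RM)=\E\int_0^T\tr\big[\eta(t)^*P(t)\eta(t)\big]\,dt+o(\e).
\]
\end{proposition}

\begin{proof}
Fix $\delta>0$. The measure $\E\lambda$ is finite, and $\E\lambda(S)^8\le c\,\E\lambda(S)$ for every Borel set $S$. So there is a partition $0=t_0<\dots<t_n=T$ whose \emph{open} intervals $S_i=(t_{i-1},t_i)$ satisfy $\|\lambda(S_i)\|_8\le\delta^2$; the large atoms of $\E\lambda$ are among the points $t_i$. The partition does not depend on $\e,\kappa,\eta$, and below $c$ does not depend on $\delta$.

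\emph{Step 1: discretization.} Let $\Delta_i=M(t_i)-M(t_{i-1})$ and $\bar M=\sum_i\Delta_i1_{[t_i,T]}$. The difference $M-\bar M$ vanishes at every $t_i$ and equals $M-M(t_{i-1})$ on $S_i$. By the H\"older, BDG and Minkowski inequalities,
\[
[M-\bar M]^2\le\sum_i\|\lambda(S_i)\|_8\,\Big\|\sup_{t\in S_i}|M(t)-M(t_{i-1})|\Big\|_{16}^2\le c\delta^2\sum_i\int_{S_i}\kappa^2dt\le c\delta^2\e .
\]
Also $[M]+[\bar M]\le c\sqrt\e$. By \eqref{key},
\[
|\E\,\cQ(RM,RM)-\E\,\cQ(R\bar M,R\bar M)|\le c\delta\e .
\]

\emph{Step 2: only the brackets contribute.} By \eqref{resolvent},
\[
\cQ(R\bar M,R\bar M)=\sum_{i,j,k,l}G_{kl}(t_i,t_j)\Delta_i^k\Delta_j^l .
\]
Apply It\^o's product formula to the $k$-th component of $X[0,1_{S_i}\eta]$ and the $l$-th component of $X[0,1_{S_j}\eta]$. This gives
\[
\Delta_i^k\Delta_j^l=1_{\{i=j\}}\int_{S_i}(\eta\eta^*)_{kl}\,dt+\int_0^T\la\beta,dW\ra,\qquad\|\beta(t)\|_2\le c\sqrt\e\,\kappa(t).
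\]
Let $\int_0^T\la\gamma,dW\ra$, with $\gamma\in L^2_\F$, be the orthogonal projection of $G_{kl}(t_i,t_j)\in L^2(\Omega)$ on the space of stochastic integrals. Since $\gamma$ does not depend on $\e,\kappa,\eta$, we obtain from \eqref{small}
\[
\Big|\E\Big[G_{kl}(t_i,t_j)\int_0^T\la\beta,dW\ra\Big]\Big|\le c\sqrt\e\int_0^T\|\gamma(t)\|_2\,\kappa(t)\,dt=o(\e).
\]
There are finitely many indices. Hence, for fixed $\delta$ and uniformly in $\kappa,\eta$,
\[
\E\,\cQ(R\bar M,R\bar M)=\sum_i\E\int_{S_i}\tr\big[\eta^*G(t_i,t_i)\eta\big]\,dt+o(\e).
\]

\emph{Step 3: return to continuous time.} For $t\in S_i$ we have $[e_k1_{[t,t_i)}]\le\|\lambda(S_i)\|_4^{1/2}\le\delta$. By \eqref{key}, $\|G(t,t)-G(t_i,t_i)\|_2\le c\delta$. Replacing $G(t_i,t_i)$ by $G(t,t)$ in the last sum therefore changes it by at most $c\delta\e$. Since $\eta$ is adapted, $G(t,t)$ may then be replaced by $P(t)$. The total error is at most $c\delta\e+o(\e)$, and $\delta$ is arbitrary.
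\end{proof}

\subsection{Expansion of the cost}
For $w\in\bU$ put
\begin{equation}\label{calH}
\cH(t,w)=H(t,x,w)-H(t,x,u_t)+\tfrac12\tr\big[(\sigma(t,x,w)-\sigma(t))^*P(t)(\sigma(t,x,w)-\sigma(t))\big].
\end{equation}

\begin{theorem}\label{th:exp}
Under Hypotheses \ref{H}, for every $u\in\cU_{ad}$,
\[
\sup_{v\in\cU_\e}\Big|J(v)-J(u)-\E\int_0^T\cH(t,v_t)\,dt\Big|=o(\e)\qquad\text{as }\e\to0 .
\]
\end{theorem}

\begin{proof}
Expand $\ell$ and $h$ by \eqref{taylor}. The part that is linear in $y$ is $\E\,\fm(y)$, where $y=RX[\alpha,\beta]$ with $\alpha,\beta$ as in \eqref{ab}. By \eqref{dual1},
\[
J(v)-J(u)=\E\int_0^T\delta H(t)\,dt+\tfrac12\E\,\cQ(y,y)+\E\,r^2_h+\sum_{j=1,2}\E\int_0^T\big(r^j_\ell+\la p,r^j_b\ra+\la q,r^j_\sigma\ra\big)\,dt .
\]
The terms containing $r^2$ are $o(\e)$ by Lemma \ref{lem:var}. Those containing $r^1$ are bounded by
\[
c\sqrt\e\int_0^T\big(1+\|p(t)\|_2+\|q(t)\|_2\big)\kappa(t)\,dt,
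\]
which is $o(\e)$ by \eqref{small}. With $M=X[0,\delta\sigma]$, Lemma \ref{lem:var} also gives $\E\,\cQ(y,y)=\E\,\cQ(RM,RM)+O(\e^{3/2})$. Since $\|\delta\sigma(t)\|_{16}\le c\kappa(t)$, Proposition \ref{prop:dual2} applies to $\eta=\delta\sigma/c$ and finishes the proof.
\end{proof}

\section{The maximum principle for a general delay measure}\label{sec:mp}

\subsection{Resonant sets of delays}
For $\xi\in\R$ let $\chi_\xi(\theta)=e^{2\pi i\xi\theta}$. For $\Gamma\subset\Theta$ we write $\Gamma^c=\Theta\setminus\Gamma$.

\begin{definition}
A Borel set $\Gamma\subset\Theta$ is \emph{resonant} if $\chi_{\xi_j}\to1_\Gamma$ weakly in $L^2(\nu)$ for some sequence $\xi_j\to+\infty$.
\end{definition}

Weak limits of characters are a classical object in the harmonic analysis of measures, see \cite{HMP}. Since $|\chi_\xi|=1$, the convergence is strong on $\Gamma$. In particular, $\Theta$ is resonant if and only if \eqref{dirichlet} holds. For the same reason every resonant set contains the set $\At$ of atoms of $\nu$.

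\begin{lemma}\label{lem:atoms}
The set $\At$ is resonant.
\end{lemma}

The next lemma produces spike sets that are almost invariant under the delays in $\Gamma$ and are averaged out by the other delays.

\begin{lemma}\label{lem:gauss}
Let $\Gamma$ be resonant. There are continuous functions $\tau_k:\R\to(0,1)$, with Lebesgue null level sets, such that $z_k^\alpha=1_{\{\tau_k<\alpha\}}$ satisfies, as $k\to\infty$ and uniformly in $\alpha\in[0,1]$,
\begin{align}
&\int_0^T\!\!\int_\Gamma|z_k^\alpha(t-\theta)-z_k^\alpha(t)|\,\nu(d\theta)\,dt\to0,\label{za}\\
&\int_0^T\Big|\int_{\Gamma^c}(z_k^\alpha(t-\theta)-\alpha)\,\nu(d\theta)\Big|^2dt\to0,\label{zb}\\
&\Big|\int_0^T\phi(t)(z_k^\alpha(t)-\alpha)\,dt\Big|\to0\qquad\text{for each }\phi\in L^1(0,T).\label{zc}
\end{align}
\end{lemma}

Both lemmas are proved in Appendix \ref{app:proofs}.

\subsection{Variation of the control}
For the delays outside $\Gamma$ we need a derivative. It is defined without any linear structure on $U$.

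\begin{Hypothesis}\label{HG}
For $\psi=b,\sigma,\ell$ there is a measurable map $\partial\psi(t,\omega,\theta,a)$ on $[0,T]\times\Omega\times\Gamma^c\times U$, with $|\partial\psi|\le Z$ and $\partial\psi(t,\theta,u(t-\theta))=0$, such that for a.e. $(t,\omega)$
\[
\psi(t,x,w)-\psi(t)=\int_{\Gamma^c}\partial\psi(t,\theta,w(\theta))\,\nu(d\theta)+o\big(\rho(w,u_t)\big)
\]
as $\rho(w,u_t)\to0$ among the $w\in\bU$ that agree with $u_t$ on $\Gamma$.
\end{Hypothesis}

This assumption is void when $\nu(\Gamma^c)=0$. For the coefficient \eqref{typical} and $\Gamma\supset\At$, it holds if $g$ is bounded and $F$ has a bounded derivative $F'$ in its last variable. In that case $\partial\psi=F'\cdot[g(t,\theta,a)-g(t,\theta,u(t-\theta))]$.

Let $\partial H=\partial\ell+\la p,\partial b\ra+\la q,\partial\sigma\ra$. For $v\in\cU_{ad}$ let $v_t^\Gamma\in\bU$ be equal to $v_t$ on $\Gamma$ and to $u_t$ on $\Gamma^c$, and define
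\begin{equation}\label{IG}
\cI_\Gamma(v)=\E\int_0^T\Big[\cH(t,v_t^\Gamma)+\int_{\Gamma^c}\partial H(t,\theta,v(t-\theta))\,\nu(d\theta)\Big]\,dt .
\end{equation}
For a suitable fixed $Z$, the process $L=Z(1+|p|+|q|+|P|)$ satisfies
\begin{equation}\label{L}
|\cH(t,w)-\cH(t,w')|\le L(t)\rho(w,w'),\qquad|\partial H(t,\theta,a)|\le L(t),\qquad\E L(\cdot)\in L^2(0,T).
\end{equation}
We set $\cH$, $\partial H$ and $L$ equal to $0$ for $t>T$.

\begin{proposition}\label{prop:chat}
Let $\Gamma$ be resonant, let Hypotheses \ref{HG} hold, and let $v^1,\dots,v^n\in\cU_{ad}$. Put $\Sigma=\{s\in[0,1]^n:\sum_is_i=1\}$. There are positive numbers $\e_k\to0$ and controls $w^{k,s}\in\cU_{(T+1)\e_k}$, $s\in\Sigma$, such that $s\mapsto J(w^{k,s})$ is continuous and, uniformly in $s$,
\[
J(w^{k,s})-J(u)=\e_k\sum_{i=1}^ns_i\,\cI_\Gamma(v^i)+o(\e_k).
\]
The same $\e_k$ and $w^{k,s}$ can be used for finitely many cost functionals.
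\end{proposition}

\begin{proof}
Put $v^0=u$ and
\[
\phi_i(t)=\E\,\cH\big(t,(v^i)_t^\Gamma\big)+\E\int_{\Gamma^c}\partial H(t+\theta,\theta,v^i(t))\,\nu(d\theta).
\]
Then $\phi_0=0$ and $\phi_i\in L^1(0,T)$. By Fubini's theorem, $\int_0^T\phi_i\,dt=\cI_\Gamma(v^i)$. Choose $\varrho_k>0$, $\varrho_k\to0$, which bounds \eqref{za}, \eqref{zb} and \eqref{zc} for all $\alpha$ and for $\phi=1,\phi_1,\dots,\phi_n$. If there are several cost functionals, include the functions $\phi_i$ of each of them. Let $\e=\e_k=\varrho_k^{1/3}$, and consider only large $k$.

Put $\alpha_0=0$ and $\alpha_i=\e(s_1+\dots+s_i)$. For $t\in\R$ let $\iota(t)=i$ if $\alpha_{i-1}\le\tau_k(t)<\alpha_i$, and $\iota(t)=0$ if $\tau_k(t)\ge\e$. Define
\[
w(t)=w^{k,s}(t)=v^{\iota(t)}(t).
\]
This control equals $u$ outside $E=\{t\in[0,T]:\tau_k(t)<\e\}$, and $|E|\le T\e+\varrho_k\le(T+1)\e$. The level sets of $\tau_k$ are null, so $w^{k,s'}$ and $w^{k,s}$ agree outside a set of times whose measure tends to $0$ as $s'\to s$. Continuity in $s$ follows from Lemma \ref{lem:var}.

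Define
\[
A(t)=\nu\{\theta\in\Gamma:\iota(t-\theta)\ne\iota(t)\},\qquad B(t)=\nu\{\theta\in\Gamma^c:\iota(t-\theta)\ne0\}.
\]
By \eqref{za} and \eqref{zb},
\begin{equation}\label{AB}
\|A\|_{L^2(0,T)}\le\sqrt{n\varrho_k}=o(\e),\qquad\|B\|_{L^2(0,T)}\le\sqrt T\,\e+\sqrt{\varrho_k}=O(\e).
\end{equation}
We claim that the difference
\[
D(t)=\cH(t,w_t)-\cH\big(t,(v^{\iota(t)})_t^\Gamma\big)-\int_{\Gamma^c}\partial H(t,\theta,w(t-\theta))\,\nu(d\theta)
\]
satisfies $\E\int_0^T|D|\,dt=o(\e)$ uniformly in $s$. It is enough to prove this along an arbitrary sequence $s=s^k$.

Let $\tilde w_t$ be equal to $v_t^{\iota(t)}$ on $\Gamma$ and to $w_t$ on $\Gamma^c$. Then $\rho(w_t,\tilde w_t)\le A(t)$, and $\tilde w_t$ is within distance $B(t)$ of $(v^{\iota(t)})^\Gamma_t$. By \eqref{L},
\[
|D(t)|\le L(t)A(t)+r_k(t)B(t),\qquad0\le r_k\le2L,
\]
where $r_kB$ is the absolute value of $D$ computed with $\tilde w_t$ in place of $w_t$, and $r_k=0$ where $B=0$. For $t\notin E$, the history $\tilde w_t$ agrees with $u_t$ on $\Gamma$. So Hypotheses \ref{HG} apply to it, and the trace term in \eqref{calH} is $O(B(t)^2)$. Since $|E|\to0$ and $B\to0$ in measure, it follows that $r_k\to0$ in $dt\otimes\mP$-measure. By dominated convergence, $\E\,r_k\to0$ in $L^2(0,T)$. The claim now follows from \eqref{AB} and the Cauchy--Schwarz inequality.

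By the claim, Fubini's theorem and \eqref{zc},
\[
\E\int_0^T\cH(t,w_t)\,dt=\sum_{i=1}^n\int_0^T\big(z_k^{\alpha_i}-z_k^{\alpha_{i-1}}\big)\phi_i\,dt+o(\e)=\e\sum_{i=1}^ns_i\,\cI_\Gamma(v^i)+o(\e).
\]
We conclude by Theorem \ref{th:exp}.
\end{proof}

\subsection{Maximum principle}

\begin{theorem}\label{th:mp}
Assume Hypotheses \ref{H} and let $u$ be an optimal control. Let $\Gamma$ be a resonant set, for instance $\Gamma=\At$, for which Hypotheses \ref{HG} hold. Then, for every $v\in\cU_{ad}$,
\begin{equation}\label{MP}
\E\int_0^T\Big[\cH(t,v_t^\Gamma)+\int_{\Gamma^c}\partial H(t,\theta,v(t-\theta))\,\nu(d\theta)\Big]\,dt\ge0 .
\end{equation}
In particular, if $\nu$ is a Dirichlet measure, then \eqref{global} holds under Hypotheses \ref{H} alone.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:chat} with $n=1$ we have $0\le J(w^{k,1})-J(u)=\e_k\cI_\Gamma(v)+o(\e_k)$. Divide by $\e_k$ and let $k\to\infty$. For the last assertion take $\Gamma=\Theta$.
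\end{proof}

For an atom $\theta$ and $a\in U$, let $u_t^{\theta,a}$ be the history obtained from $u_t$ by changing its value at $\theta$ to $a$.

\begin{corollary}\label{cor:point}
Suppose that \eqref{MP} holds with $\Gamma=\At$. Then for every $a\in U$, for a.e. $t$, almost surely,
\begin{equation}\label{point}
\E^{\F_t}\Big[\sum_{\theta\in\At}\cH\big(t+\theta,u_{t+\theta}^{\theta,a}\big)+\int_{\At^c}\partial H(t+\theta,\theta,a)\,\nu(d\theta)\Big]\ge0 .
\end{equation}
\end{corollary}

\begin{proof}
Call $\Lambda(t)$ the expression in brackets; it is $dt\otimes\mP$-integrable by \eqref{L}. Let $F\subset\At$ be finite. Let $S\subset[0,T]\times\Omega$ be a progressive set contained in a time interval shorter than all the gaps of $F$. Take $v=a$ on $S$ and $v=u$ elsewhere. For each $t$, at most one $\theta\in F$ has $1_S(t-\theta)=1$. Hence, by \eqref{L},
\[
\Big|\cH(t,v_t^\At)-\sum_{\theta\in\At}1_S(t-\theta)\cH(t,u_t^{\theta,a})\Big|\le2L(t)\int_{\At\setminus F}1_S(t-\theta)\,\nu(d\theta).
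\]
By \eqref{MP} and Fubini's theorem,
\[
\E\int_0^T1_S(t)\Big[\Lambda(t)+2\int_{\At\setminus F}L(t+\theta)\,\nu(d\theta)\Big]\,dt\ge0 .
\]
The left side is additive in $S$, so the inequality holds for every progressive $S$. Letting $F$ increase to $\At$ gives $\E\int_0^T1_S\Lambda\,dt\ge0$. It remains to take for $S$ the set where the optional projection of $\Lambda$ is negative.
\end{proof}

\begin{remark}
If the control is not delayed, then $\nu=\delta_0$, Hypotheses \ref{HG} are void, and \eqref{point} is Peng's inequality $\cH(t,a)\ge0$. If the coefficients are continuous in $a$, the exceptional null set can be chosen independent of $a$, since $U$ is separable. For the coefficients of \cite{GM23}, formula \eqref{P} is, up to sign conventions, the formula for the process $P_{0,0}$ of that paper. With one pointwise delay in the control, \eqref{point} is a two-term condition of the kind obtained in \cite{MSWZ}.
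\end{remark}

Proposition \ref{prop:chat} also allows the classical argument by separation and Brouwer's theorem for constrained problems.

\begin{theorem}\label{th:constr}
Let $\Gamma$ be resonant and let $\mathcal C\subset\R^l$ be convex. Let $J_0,\dots,J_l$ be functionals of the form \eqref{cost}, each satisfying Hypotheses \ref{H} and \ref{HG}. Suppose that $u$ minimizes $J_0$ under the constraint $(J_1,\dots,J_l)\in\mathcal C$. Then there is $(\gamma_0,\dots,\gamma_l)\ne0$ with
\[
\gamma_0\ge0,\qquad\sum_{j=1}^l\gamma_j(z_j-J_j(u))\le0\quad\text{for all }z\in\mathcal C,
\]
such that \eqref{MP} holds for the cost $\sum_{j=0}^l\gamma_jJ_j$ and every $v\in\cU_{ad}$.
\end{theorem}

\begin{proof}
Let $\mathbf J=(J_0,\dots,J_l)$, and let $\mathbf I(v)$ be the vector of the corresponding functionals \eqref{IG}. Subtracting constants and translating $\mathcal C$, we may assume $\mathbf J(u)=0$. Put $\mathcal K=(-\infty,0]\times\mathcal C$, and let $\mathcal D$ be the convex hull of the points $\mathbf I(v)-z$ with $v\in\cU_{ad}$, $z\in\mathcal K$.

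If $0$ is not interior to $\mathcal D$, there is $\gamma\ne0$ with $\la\gamma,\mathbf I(v)-z\ra\ge0$ for all $v$ and $z$. Take first $v=u$ and then $z=0$. Since \eqref{IG} is linear in $(\ell,h)$, the theorem follows.

Otherwise $\mathcal D$ contains a simplex with $0$ in its interior. Using barycentric coordinates, we find finitely many pairs $(v^i,z^i)$, a number $r>0$, and a continuous map $s$ from the ball $\{|y|\le2r\}$ to $\Sigma$ such that $\sum_is_i(y)(\mathbf I(v^i)-z^i)=y$. By Proposition \ref{prop:chat}, for large $k$ the continuous map
\[
\Psi(y)=\e_k^{-1}\mathbf J(w^{k,s(y)})-\sum_is_i(y)z^i
\]
satisfies $|\Psi(y)-y|\le r$ on that ball. By Brouwer's theorem, $y\mapsto y-\Psi(y)-(r,0,\dots,0)$ has a fixed point $y$. Then $\mathbf J(w^{k,s(y)})+\e_k(r,0,\dots,0)\in\e_k\mathcal K\subset\mathcal K$. So $w^{k,s(y)}$ satisfies the constraint and has negative cost, a contradiction.
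\end{proof}

\section{The converse: resonance is necessary}\label{sec:sharp}

We now show that Theorem \ref{th:mp} fails for every set $\Gamma\ni0$ that is not resonant.

\begin{theorem}\label{th:sharp}
Let $\Gamma\subset\Theta$ be a Borel set containing $0$. The following are equivalent.
\begin{itemize}
\item[(a)] $\Gamma$ is resonant.
\item[(b)] Inequality \eqref{MP} holds for all $v\in\cU_{ad}$ whenever $u$ is optimal and Hypotheses \ref{H} and \ref{HG} are satisfied.
\item[(c)] Statement {\rm(b)} holds for the problems with deterministic coefficients, $d=1$, $\sigma=0$ and $U=\{0,1\}$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{th:mp}, it remains to prove that (c) implies (a).

\emph{Step 1: test problems.} Fix $\eta\in(0,T)$ and a nonzero Lipschitz function $\varphi:\R\to[0,1]$ supported in $[0,\eta]$, with Lipschitz constant $c_\varphi$. Fix $\gamma>0$ with $\gamma T<\int\varphi^2dt$. For $n\ge1$ consider the problem with controls equal to $0$ for negative times, $x_0=0$, $b=w(0)$, $\sigma=0$, $h=n\,x(T)^2$ and
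\[
\ell=(\gamma-\varphi(t)^2)w(0)+n\int_{\Gamma\cap[0,t]}|w(0)-w(\theta)|\,\nu(d\theta)+n\Big(\int_{\Gamma^c}w(\theta)\,\nu(d\theta)\Big)^2 .
\]
Hypotheses \ref{H} hold because $\nu(\{0\})>0$. Along $u=0$, Hypotheses \ref{HG} hold with all $\partial\psi=0$, and $p=q=0$. For $v=1$ on $[0,T]$ we get $\cI_\Gamma(v)=\gamma T-\int\varphi^2dt<0$. By (c), $u=0$ is not optimal.

Since $J(0)=0$, some control has negative cost. Hence so does one of its paths, a Borel function $v:[0,T]\to\{0,1\}$, which we extend by $0$ to $\R$. Put $g=\varphi v$, $M=\int v\,dt$, and
\[
D_1=\int_0^T\!\!\int_{\Gamma\cap[0,t]}|v(t)-v(t-\theta)|\,\nu(d\theta)\,dt,\qquad
D_2=\int_0^T\Big(\int_{\Gamma^c}v(t-\theta)\,\nu(d\theta)\Big)^2dt .
\]
Writing $\|g\|$ for the norm in $L^2(\R)$, negativity of the cost means
\begin{equation}\label{neg}
\gamma M+n(M^2+D_1+D_2)<\|g\|^2 .
\end{equation}

\emph{Step 2: spectral measures.} Let $\hat g(\xi)=\int g\chi_{-\xi}\,dt$, and let $\pi_n$ be the symmetric probability measure on $\R$ with density $|\hat g|^2/\|g\|^2$. Since $|\hat g|\le M$, this density is at most $1/n$ by \eqref{neg}. By Plancherel's theorem, for real $\phi\in L^2(\nu)$,
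\begin{equation}\label{planch}
\int_\R\Big|\int\phi\chi_\xi\,d\nu\Big|^2\pi_n(d\xi)=\|g\|^{-2}\int_\R\Big|\int\phi(\theta)g(t-\theta)\,\nu(d\theta)\Big|^2dt .
\end{equation}
Let $\Gamma_1=\Gamma\cap[0,T-\eta]$ and $\Gamma_2=\Gamma^c\cap[0,T-\eta]$. If $\theta\le T-\eta$ and $\varphi(t-\theta)\ne0$, then $\theta\le t\le T$. As $0\le g\le v$, formulas \eqref{planch} and \eqref{neg} give
\begin{equation}\label{off}
\int_\R\Big|\int_F\chi_\xi\,d\nu\Big|^2\pi_n(d\xi)\le\frac{D_2}{\|g\|^2}\le\frac1n\qquad\text{for every Borel set }F\subset\Gamma_2 .
\end{equation}

Fix $\delta>0$. Let $V$ be the finite dimensional subspace of $L^2(\Gamma_1,\nu)$ formed by the functions that are constant on each interval $[j\delta,(j+1)\delta)$. Write
\[
g(t-\theta)=\varphi(t-\theta)v(t)+\varphi(t-\theta)\big(v(t-\theta)-v(t)\big).
\]
As a function of $\theta\in\Gamma_1$, the first term is within distance $c_\varphi\delta\,v(t)$ of $V$. The squared norm of the second term, integrated in $t$, is at most $D_1$. Summing \eqref{planch} over a real orthonormal basis of $V^\perp$ and using \eqref{neg}, we obtain
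\begin{equation}\label{on}
\int_\R\dist(\chi_\xi,V)^2\,\pi_n(d\xi)\le\frac{2c_\varphi^2\delta^2M+2D_1}{\|g\|^2}\le\frac{2c_\varphi^2\delta^2}{\gamma}+\frac2n .
\end{equation}

\emph{Step 3: choice of the frequencies.} Let $(F_j)_{j\ge1}$ list the intersections of $\Gamma_2$ with the intervals having rational endpoints, and put
\[
f(\xi)=\frac1{1+|\xi|}+\sum_{j\ge1}2^{-j}\Big|\int_{F_j}\chi_\xi\,d\nu\Big|^2 .
\]
By \eqref{off} and the bound on the density of $\pi_n$, we have $\int f\,d\pi_n\to0$. By \eqref{on} and Markov's inequality, for large $n$ we can choose $\xi_n$ such that
\[
f(\xi_n)\to0,\qquad\dist(\chi_{\xi_n},V)\le c_\eta\delta,
\]
with $c_\eta>0$ independent of $\delta$ and $n$. Both quantities are even in $\xi$, so we may take $\xi_n\ge0$. Thus $\xi_n\to+\infty$, and $\chi_{\xi_n}\to0$ weakly in $L^2(\Gamma_2,\nu)$.

Pass to a subsequence along which the projections of $\chi_{\xi_n}$ on $V$ converge. For a large fixed $n_0$ and all $n\ge n_0$,
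\[
\|\chi_{\xi_n-\xi_{n_0}}-1\|_{L^2(\Gamma_1,\nu)}=\|\chi_{\xi_n}-\chi_{\xi_{n_0}}\|_{L^2(\Gamma_1,\nu)}\le3c_\eta\delta .
\]
Moreover $\chi_{\xi_n-\xi_{n_0}}\to0$ weakly on $\Gamma_2$. So any weak limit point of this sequence in $L^2(\nu)$ is within distance
\[
3c_\eta\delta+2\nu((T-\eta,T))^{1/2}
\]
of $1_\Gamma$. The unit ball of $L^2(\nu)$ is weakly compact and metrizable. Hence such limit points exist, and the set of all weak limits of $\chi_\xi$ along sequences $\xi\to+\infty$ is closed. Letting $\delta\to0$ and then $\eta\to0$, we see that $1_\Gamma$ belongs to this set.
\end{proof}

\begin{corollary}\label{cor:dir}
Condition \eqref{global} holds for every optimal control of every problem satisfying Hypotheses \ref{H} if and only if $\nu$ is a Dirichlet measure. In that case, an arbitrary $u\in\cU_{ad}$ satisfies \eqref{global} if and only if
\[
\inf_{v\in\cU_\e}J(v)=J(u)+o(\e).
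\]
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{th:sharp} with $\Gamma=\Theta$. In the second, the direct implication follows from Theorem \ref{th:exp} and the converse from Proposition \ref{prop:chat}.
\end{proof}

So, for Dirichlet measures, spike variations give no condition of order $\e$ beyond \eqref{global}. We make no such completeness claim for the other measures.

\begin{remark}
By Lemma \ref{lem:atoms}, every purely atomic measure is a Dirichlet measure, whatever the number of delays and their arithmetic relations. A singular continuous example, for $T\ge1$, is the law of $\sum_{j\ge1}\beta_j2^{-j^2}$ with independent fair bits $\beta_j$: take $\xi=2^{k^2}$ in \eqref{dirichlet}. Adding an atom at $0$ does not affect \eqref{dirichlet}. If instead the continuous part of $\nu$ is absolutely continuous, the Riemann--Lebesgue lemma shows that $\At$ is the only resonant set, up to $\nu$-null sets.
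\end{remark}

\appendix

\section{Two examples}\label{app:ex}

In both examples $d=m=1$, $U=\{0,1\}$, $x_0=0$ and $b=0$.

\begin{example}[The integral condition is stronger than the pointwise one]\label{ex:strict}
Let $T=2$, $\nu=\frac12(\delta_0+\delta_1)$, and
\[
dx(t)=1_{\{t\ge1\}}\big(v(t)-v(t-1)\big)\,dW(t),\qquad J(v)=\E\Big[x(2)^2-\frac12\int_0^2v(t)\,dt\Big].
\]
Along $u=0$ we have $p=q=0$ and $P=2$, so
\[
\cH(t,w)=1_{\{t\ge1\}}(w(0)-w(1))^2-\tfrac12w(0).
\]
For a.e. $t$, the left side of \eqref{point} equals $0$ for $a=0$ and $\frac12$ for $a=1$. Thus $u=0$ satisfies the pointwise condition. But for $v=1$ the left side of \eqref{global} equals $-1$, so the integral condition excludes $u=0$.
\end{example}

\begin{example}[The process $P$ need not be a semimartingale]\label{ex:rough}
Let $\nu=\delta_0$, $\sigma=w(0)$ and $\ell=0$. Choose distinct points $t_{k,i}\in(0,T)$, $k\ge1$, $1\le i\le2^k$, increasing in $i$ for each $k$, and put
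\[
h(x)=\sum_{k\ge1}\frac1{k^22^k}\sum_{\substack{i,j\le2^k\\i\ne j}}\frac{(-1)^i}{j-i}\,x(t_{k,i})\,x(t_{k,j}).
\]
Hilbert's inequality states that $|\sum_{i\ne j}a_ib_j/(j-i)|\le\pi\|a\|_{\ell^2}\|b\|_{\ell^2}$. So the $k$-th term is at most $\pi k^{-2}|x|_\infty^2$ in absolute value, $h$ is a continuous quadratic form, and Hypotheses \ref{H} hold.

Here $R$ is the identity, and $P(t)=2h(1_{[t,T]})$ is a uniform limit of deterministic step functions. Its jumps are
\[
|P(t_{k,i}+)-P(t_{k,i}-)|=\frac4{k^22^k}\sum_{l\text{ odd},\ l\le2^k-i}\frac1l .
\]
Their sum over $i\le2^{k-1}$ is at least $c/k$ for some $c>0$, so $t\mapsto P(t+)$ has infinite variation. A deterministic semimartingale has finite variation \cite[Proposition I.4.28]{JS}. Hence no semimartingale is $dt\otimes\mP$-a.e. equal to $P$. It also follows that $h_{xx}$ is not given by a finite measure on $[0,T]^2$.
\end{example}

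\section{Proofs of Lemmas \ref{lem:GT}, \ref{lem:atoms} and \ref{lem:gauss}}\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:GT}]
We use Grothendieck's theorem in the following form \cite[Theorem 2.1]{Pisier}. If $S$ is compact and $B$ is a bounded bilinear form on $C(S)$, there are probability measures $\mu_1,\mu_2$ on $S$ such that
\[
|B(f,g)|\le K_G\|B\|\,\|f\|_{L^2(\mu_1)}\|g\|_{L^2(\mu_2)},
\]
where $K_G$ is an absolute constant. Apply it with $S=[0,T]\times\{1,\dots,d\}$, and average the marginals of $\mu_1,\mu_2$ on $[0,T]$. For almost every $\omega$ we get a probability measure $\lambda_1$ on $[0,T]$ with
\begin{equation}\label{sel}
|\cQ(f,g)|\le c_d\|\cQ\|\,|f|_{\lambda_1}|g|_{\lambda_1},\qquad f,g\in\bC,
\end{equation}
where $c_d$ depends only on $d$.

It suffices to impose \eqref{sel} for $f,g$ in a countable dense set. So the pairs $(\omega,\lambda_1)$ that satisfy \eqref{sel} form a measurable subset of the product of $\Omega$ with the compact metric space of probability measures on $[0,T]$, and almost all its sections are nonempty. Since $\F$ is complete, the von Neumann--Aumann selection theorem \cite[Theorem III.22]{CV} gives a measurable choice of $\lambda_1$.

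Let $\mu_t$ be the sum of the total variation measures of all entries of $b_x(t)$ and $\sigma_x(t)$, and put $\lambda=\lambda_1+\int_0^T\mu_t\,dt$. Since $\mu_t([0,T])\le c$, the mass of $\lambda$ is bounded, and the second bound in \eqref{GT} follows from the Cauchy--Schwarz inequality. By \eqref{sel}, $\cQ$ extends continuously to $L^2(\lambda;\R^d)$, hence to $\bD$, and the first bound in \eqref{GT} holds. By dominated convergence the extension is continuous along bounded pointwise convergent sequences.

Finally, every $f\in\bD$ is the bounded pointwise limit of the continuous paths $k\int_t^{t+1/k}f(s\wedge T)\,ds$. This proves uniqueness. It also shows that $\cQ(f,g)$ is a random variable when $f,g$ are c\`adl\`ag processes.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:atoms}]
The argument is standard. Wiener's theorem \cite[Chapter VI]{Katz} states that $r^{-1}\int_{-r}^r|\int\chi_\xi\,d\mu|^2d\xi\to0$ as $r\to\infty$ for every finite measure $\mu$ without atoms. Let $(\theta_j)$ list the atoms of $\nu$, with repetitions if necessary. Let $(\mu_j)$ list the restrictions of $\nu|_{\At^c}$ to the intervals with rational endpoints.

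Fix $k$, and split the $k$-th power of the unit circle into finitely many, say $n$, Borel sets of diameter at most $1/k$. For each $r$, one of them has a preimage $S\subset[0,r]$ under $\xi\mapsto(\chi_\xi(\theta_j))_{j\le k}$ with $|S|\ge r/n$. Pick $\xi'\in S$. Every $\xi$ in the set $S-\xi'\subset[-r,r]$ satisfies $|\chi_\xi(\theta_j)-1|\le1/k$ for $j\le k$.

By Wiener's theorem, for large $r$ this set contains a point $\xi_k$ with $|\xi_k|\ge k$ and $|\int\chi_{\xi_k}d\mu_j|\le1/k$ for all $j\le k$. These properties are even in $\xi_k$, so we may take $\xi_k\ge k$. Then $\chi_{\xi_k}\to1$ on $\At$ and $\chi_{\xi_k}\to0$ weakly on $\At^c$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
The use of a Gaussian process to produce almost invariant sets is borrowed from ergodic theory, see \cite{CW}.

Let $\chi_{\xi_j}\to1_\Gamma$ weakly, with $0<\xi_j$ strictly increasing to $+\infty$. Let $\mu$ denote either $\nu|_{\Gamma^c}$ or the Lebesgue measure on $[0,T]$. In both cases $\chi_{\xi_j}\to0$ weakly in $L^2(\mu)$. Passing to a subsequence, we may assume that $|\int\chi_{\xi_j-\xi_i}d\mu|\le1/j$ for all $i<j$ and both measures. Put $r_k(t)=k^{-1}\sum_{j\le k}\cos(2\pi\xi_jt)$. Then $r_k\to1$ in $L^2(\Gamma,\nu)$, and
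\[
\iint r_k(t-t')^2\mu(dt)\mu(dt')\le\frac1{k^2}\sum_{i,j\le k}\Big|\int\chi_{\xi_j-\xi_i}\,d\mu\Big|^2\to0 .
\]

On an auxiliary probability space take independent standard normal variables $A_j,B_j$, and set
\[
\Xi_k(t)=k^{-1/2}\sum_{j\le k}\big(A_j\cos(2\pi\xi_jt)+B_j\sin(2\pi\xi_jt)\big),\qquad\tau_k=\Phi(\Xi_k),
\]
where $\Phi$ is the standard normal distribution function. The process $\Xi_k$ is stationary Gaussian with covariance $r_k$. Almost surely it is analytic and nonconstant, so its level sets are null.

The variable $z_k^\alpha(t)$ has mean $\alpha$. The covariance of $z_k^\alpha(t)$ and $z_k^\alpha(t')$ is $F_\alpha(r_k(t-t'))$, where $F_\alpha$ is continuous on $[-1,1]$ and $F_\alpha(0)=0$. The expectations of \eqref{za}, of \eqref{zb} and of the square of \eqref{zc} are respectively
\begin{gather*}
2T\int_\Gamma\big(F_\alpha(1)-F_\alpha(r_k)\big)\,d\nu,\qquad T\int_{\Gamma^c}\!\int_{\Gamma^c}F_\alpha(r_k(\theta-\theta'))\,\nu(d\theta)\nu(d\theta'),\\
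\int_0^T\!\!\int_0^T\phi(t)\phi(t')F_\alpha(r_k(t-t'))\,dt\,dt' .
\end{gather*}
All three tend to $0$. Along a diagonal subsequence, \eqref{za}--\eqref{zc} therefore hold almost surely for all rational $\alpha$ and all $\phi$ in a countable dense subset of $L^1(0,T)$. Fix a sample point with these properties and with null level sets. By density, \eqref{zc} then holds for all $\phi\in L^1(0,T)$ and rational $\alpha$.

It remains to prove uniformity in $\alpha$. Let $\alpha^-\le\alpha\le\alpha^+$ be consecutive multiples of $1/n$, and write $z^\pm=z_k^{\alpha^\pm}$. Then $z^-\le z_k^\alpha\le z^+$, and hence
\[
|z_k^\alpha(t-\theta)-z_k^\alpha(t)|\le\sum_\pm|z^\pm(t-\theta)-z^\pm(t)|+z^+(t)-z^-(t).
\]
These inequalities show that, for each of \eqref{za}--\eqref{zc}, the upper limit as $k\to\infty$ of the supremum over $\alpha$ is $O(1/n)$. Since $n$ is arbitrary, the lemma follows.
\end{proof}

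\end{document}
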